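\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\dive}{div}

\title[Round barriers and contractible 4-manifolds]%
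{Round Barriers and Contractible 4-Manifolds\\
with Nonnegative Ricci Curvature\\ and Euclidean Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of An and Yoon that a complete
contractible Riemannian 4-manifold with nonnegative Ricci curvature
and Euclidean volume growth is homeomorphic to $\R^4$.
The argument stays in the given metric.
The sharp isoperimetric inequality produces almost round mean-convex
domains. These serve as barriers for an outermost hypersurface that
admits positive scalar curvature, and the Hahn--Banach theorem shows
that only handles of index at most two are needed outside it.
The theorems of Gerstenhaber--Rothaus, Rokhlin, and Stallings then
show that its exterior is simply connected.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The interiors of Mazur manifolds show that a contractible open
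4-manifold can differ from $\R^4$. By Freedman's work, any
topological difference is detected by loops near infinity.
Semola conjectured that nonnegative Ricci curvature and Euclidean
volume growth exclude such examples \cite{Semola}, and An and Yoon
recently proved the conjecture \cite{AY}.
We give a simpler proof of their theorem.

\begin{condition}[Geometric hypotheses]\label{cond:geometry}
The space $(M,g)$ is a complete contractible smooth Riemannian
4-manifold without boundary, with $\Ric\ge0$. For some $p\in M$,
the volumes of the balls about $p$ satisfy
\[
 v:=\lim_{t\to\infty}t^{-4}\,|B_t(p)|>0.
\]
\end{condition}

\begin{theorem}\label{thm:main}
If Condition~\ref{cond:geometry} holds, then $M$ is homeomorphic
to $\R^4$.
\end{theorem}

As in \cite{AY}, the theorem comes from a statement about
complements of compact sets.

\begin{theorem}[Simply connected complements]\label{thm:cofinal}
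If Condition~\ref{cond:geometry} holds, then each compact subset of
$M$ is contained in the interior of a connected compact smooth domain
$K$ for which $M\setminus K$ is simply connected.
\end{theorem}

Chodosh, M\'aximo, and Mukherjee \cite{CMM} used separating
hypersurfaces of positive scalar curvature (PSC) to study the
interiors of compact contractible 4-manifolds.
The plan followed here is due to An and Yoon. One finds an outermost
hypersurface of prescribed mean curvature that admits PSC, shows
that its exterior has no handles of index above two, and removes its
spherical summands by the Gerstenhaber--Rothaus and Rokhlin theorems.
We also borrow their device of raising the prescribed curvature near
a compact set that satisfies a maximum principle.
No result of \cite{AY} is used.

The simplification has three parts.
\begin{enumerate}
\item
One minimization problem gives almost round mean-convex domains
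(Proposition~\ref{prop:round}). They replace the Green potential,
the two conformal metrics, the weighted Busemann functions, and the
three-convex exhaustions of \cite{AY}.
\item
One application of the Hahn--Banach theorem gives the Morse function
between two domains (Lemma~\ref{lem:alternative}). It replaces the
smoothing of barrier functions, the three-convex hull, and the
construction of global defining functions.
\item
The topology is done in compact cobordisms. The required finiteness
is read from a single round boundary, and the Gerstenhaber--Rothaus
theorem is applied directly to a handle presentation. We need no
spines, infinite cell models, or normal forms for amalgamated
products.
\end{enumerate}
The two main geometric inputs are those of \cite{AY}: Eichmair's
outermost horizons \cite{Eichmair} and the theorem of Cucinotta,
Magnabosco, and Semola on large annuli \cite{CMS}. We add Brendle's
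isoperimetric inequality \cite{Brendle} and the standard theory of
perimeter minimizers.

Several steps have earlier models.
The functional in Proposition~\ref{prop:round} is that of Gromov's
$\mu$-bubbles \cite{GromovLectures}, and weakly mean-convex
exhaustions by least-area hulls appear in \cite{FM}.
Shen \cite{Shen} used volume comparison to place distant points near
long segments. The passage from stability to PSC goes back to
\cite{SY,GS}. Duality arguments of the kind in
Lemma~\ref{lem:alternative} are due to Sullivan \cite{Sullivan} and
Harvey--Lawson \cite{HL}, and Gromov \cite{GromovPS} related
mean-convex Morse functions to the absence of minimal hypersurfaces.
Gordon \cite{Gordon} applied the Gerstenhaber--Rothaus theorem to
cobordisms without 3-handles.

Section~\ref{sec:prelim} fixes notation and states the quoted results.
The barriers are built in Section~\ref{sec:barriers} and the cuts in
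Section~\ref{sec:cuts}. Sections~\ref{sec:topology}
and~\ref{sec:assembly} contain the topology. The longer proofs are in
the appendices.

\section{Preliminaries}\label{sec:prelim}

Condition~\ref{cond:geometry} is assumed from now on, and $M$ is
given an orientation. Homology has integer coefficients.
Put $r=d(p,\cdot)$ and $B_t=\{r<t\}$, and write $\Per$ for perimeter.
Bishop--Gromov comparison gives $|B_t(x)|\ge vt^4$ for all $x$ and
$t$, and $\Per(B_t)\le4|B_t|/t$ for almost every $t$.

\subsection{Domains and supports}

\begin{definition}[Domains]
A \emph{domain} is a nonempty compact smooth codimension-zero
submanifold $D\subset M$, possibly disconnected. The mean curvature
$H_{\partial D}$ is taken with respect to the outward normal, so the
Euclidean unit ball has $H=3$. We call $D$ \emph{mean convex} if
$H_{\partial D}>0$.
\end{definition}

\begin{definition}[Supports]
A \emph{support} of a compact set $C$ at $x\in C$ is a smooth
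function $u$, defined near $x$, such that $du(x)\ne0$ and
$u\le u(x)$ on $C$ near $x$. Its mean curvature is
\[
 H_u(x)=\frac{\tr_{\ker du}\Hess u}{|du|}(x).
\]
If $C$ is a domain, then necessarily $x\in\partial C$ and
$H_{\partial C}(x)\ge H_u(x)$.
\end{definition}

The next lemma is the classical Riccati comparison, with Calabi's
treatment of the cut locus.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $D$ be a domain with $H_{\partial D}>h>0$, where $h$ is constant.
Let $C\subset D$ be compact, and let $x$ be a point of $C$ closest to
$\partial D$, at distance $s$. Then $s<3/h$, and $C$ has a support
$u$ at $x$ with
\[
 H_u(x)\ge\frac{3}{3/h-s}.
\]
\end{lemma}

\subsection{Handles}

\begin{definition}[The relation $\prec$]
Let $D$ be a domain, and let $K\subset\intt D$ be a domain or the
empty set. We write $K\prec D$ if $D$ is obtained from $K$ by adding
a collar and attaching handles of index at most two.
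\end{definition}

If $K\prec D$, then $H_3(D,K)=0$ and $H_2(D,K)$ is free.
Turned upside down, $W=D\setminus\intt K$ is built on $\partial D$
from handles of index at least two. Hence
\begin{equation}\label{eq:dual}
 \partial D\hookrightarrow W
 \quad\text{is bijective on $\pi_0$ and surjective on $\pi_1$.}
\end{equation}

\subsection{Quoted results}

\begin{theorem}[Brendle {\cite[Corollary~1.3]{Brendle}}]\label{in:iso}
Every bounded set $\Omega\subset M$ of finite perimeter satisfies
$\Per(\Omega)\ge4v^{1/4}|\Omega|^{3/4}$.
\end{theorem}

Brendle states this for smooth domains; the general case follows by
approximation.

\begin{theorem}[Eichmair {\cite[Theorems~1.1 and~5.1]{Eichmair}}]
\label{in:outermost}
Let $A\subset\intt D$ be domains, and let $\psi>0$ be a smooth
function with $H_{\partial A}<\psi$ and $H_{\partial D}>\psi$.
Among the domains $L$ with $A\subset L\subset\intt D$ and
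$H_{\partial L}\le\psi$ there is one, $T$, that contains all the
others. It satisfies $A\subset\intt T$ and $H_{\partial T}=\psi$.
\end{theorem}

This is the case of the initial data $(M,g,\frac{\psi}{3}g)$, for
which generalized apparent horizons are the hypersurfaces with
$H=\psi$. They are smooth by elliptic regularity.

\begin{theorem}[Cucinotta--Magnabosco--Semola
{\cite[Theorem~4.8]{CMS}}]\label{in:annuli}
If $\rho$ is large and $Z\subset B_{4\rho}\setminus B_{3\rho}$ is
path connected, then $\pi_1(Z)$ has finite image in
$\pi_1(B_{6\rho}\setminus B_\rho)$.
\end{theorem}

\begin{theorem}[Gerstenhaber--Rothaus {\cite[Theorem~1]{GR}}]
\label{in:GR}
Let $w_1,\dots,w_m$ be words in $m$ unknowns with coefficients in
$U(d)$. If the matrix of exponent sums is nonsingular, then the
system $w_1=\dots=w_m=1$ has a solution in $U(d)$.
\end{theorem}

\begin{theorem}[Classical topology]\label{in:top}
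The following hold.
\begin{enumerate}
\item
A closed connected orientable 3-manifold that admits PSC is a
connected sum of spherical space forms and copies of $S^1\times S^2$
\cite{GL,Perelman}.
\item
The signature of a closed smooth spin 4-manifold is divisible by $16$
\cite{Rokhlin}.
\item
A group homomorphism that is bijective on $H_1$ and surjective on
$H_2$ induces isomorphisms of the quotients by all terms of the lower
central series \cite{Stallings}.
\item
A contractible open 4-manifold that is simply connected at infinity
is homeomorphic to $\R^4$ \cite[Corollary~1.2]{Freedman}.
\end{enumerate}
\end{theorem}

\section{Round barriers and confinement}\label{sec:barriers}

Large distance spheres in $M$ need not be smooth or mean convex.
They can, however, be replaced by nearby smooth hypersurfaces whose
mean curvature is at least almost that of a Euclidean sphere.

\begin{proposition}[Round barriers]\label{prop:round}
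Fix $\eps\in(0,1)$. For all large $\rho$ there is a connected domain
$D$ with
\[
 B_\rho\subset D\subset B_{(1+\eps)\rho},\qquad
 H_{\partial D}>\frac{3}{(1+\eps)\rho}.
\]
\end{proposition}

Comparison with these barriers keeps hypersurfaces of smaller mean
curvature in a bounded region.

\begin{proposition}[Confinement]\label{prop:confine}
Let $k$ be a function on $M$ with $k\le5/(2r)$ outside a compact set.
Then a single ball contains all domains $L$ with
$H_{\partial L}\le k$.
\end{proposition}

\section{PSC cuts}\label{sec:cuts}

\begin{definition}[Cuts]
A \emph{cut} is a connected mean-convex domain $K$ such that
$\partial K$ admits PSC, and $K\prec D$ for every mean-convex domain
$D$ containing a sufficiently large ball about $p$.
\end{definition}

\subsection{The largest domain}

We prescribe a mean curvature asymptotic to $2/r$. The coefficient
must exceed $3/2$ for stability to give PSC, and must be less than
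$3$ for the round domains to be barriers.

\begin{proposition}[Largest domain]\label{prop:largest}
For every domain $A$ there are a smooth function $k>0$ and a domain
$T$ with the following properties.
\begin{enumerate}
\item
$H_{\partial A}<k$, and every compact set lies in the interior of a
domain $D$ with $H_{\partial D}>k$.
\item
$A\subset\intt T$ and $H_{\partial T}=k$. Moreover, $T$ contains
every domain $L\supset A$ with $H_{\partial L}\le k$.
\item
$\partial T$ admits PSC.
\end{enumerate}
\end{proposition}

\subsection{Handles or an obstruction}

The existence of a suitable Morse function is expressed by linear
inequalities, so its failure has a dual certificate.

\begin{lemma}[Alternative]\label{lem:alternative}
Let $D$ be a domain, let $\Gamma\subset\intt D$ be a domain or empty,
and put $W=D\setminus\intt\Gamma$. Let $\nu$ be the outward unit
normal of $\Gamma$ on $\partial\Gamma$, and of $D$ on $\partial D$.
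Call a support $u$ at $x\in W$ \emph{forbidden} if $H_u(x)>0$ and,
in case $x\in\partial W$, also $\nu u(x)>0$.

Then either $\Gamma\prec D$, or some nonempty compact set
$S\subset W$ has no forbidden support at any of its points.
\end{lemma}

If $D$ is mean convex, such a set satisfies
\begin{equation}\label{eq:miss}
 S\cap\partial D=\varnothing.
\end{equation}
Indeed, at a common point the signed distance to $\partial D$,
negative in $D$, would be a forbidden support.
We first recover a theorem of Sha \cite{Sha} and Wu \cite{Wu}.

\begin{corollary}[Mean-convex domains]\label{cor:sha}
Every mean-convex domain $D$ satisfies $\varnothing\prec D$.
If $D$ is connected, then $\partial D$ is connected and
$\pi_1(\partial D)\to\pi_1(D)$ is onto.
\end{corollary}

\begin{proof}
Suppose Lemma~\ref{lem:alternative}, with $\Gamma=\varnothing$, gave
a set $S$. By \eqref{eq:miss} and Lemma~\ref{lem:comparison}, it
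would have a forbidden support at a point closest to $\partial D$.
So $\varnothing\prec D$, and \eqref{eq:dual} gives the rest.
\end{proof}

\subsection{Existence of cuts}

When $\Gamma$ is an inner parallel copy of $T$, the maximality of $T$
excludes the set $S$. This gives the main geometric statement.

\begin{theorem}[PSC cuts]\label{thm:cuts}
Every compact subset of $M$ lies in the interior of a cut.
\end{theorem}

\section{From a PSC cut to a simply connected exterior}
\label{sec:topology}

In this section $K$ is a cut, $Y=\partial K$, and
$E=M\setminus\intt K$. By Corollary~\ref{cor:sha}, $Y$ is connected
and $\pi_1(Y)\to\pi_1(K)$ is onto.

\subsection{Homology and finiteness}

\begin{lemma}[Homology of a cut]\label{lem:homology}
We have $H_2(K)=0$, and inclusion induces an isomorphism
$H_1(Y)\to H_1(K)$ of torsion-free groups.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:round}, $M$ is exhausted by domains $D$ with
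$K\prec D$. Passing to the direct limit, $H_3(M,K)=0$ and $H_2(M,K)$
is torsion-free. As $M$ is contractible, these groups are $H_2(K)$
and $H_1(K)$. Duality and universal coefficients now give
$H_2(K,Y)\cong H^2(K)=0$. So the surjection $H_1(Y)\to H_1(K)$ is
injective.
\end{proof}

\begin{lemma}[Finite image]\label{lem:finite}
The exterior $E$ is connected, and $\pi_1(Y)$ has finite image in
$\pi_1(E)$.
\end{lemma}

\begin{proof}
For large $\rho$ we have $K\subset B_\rho$, and
Proposition~\ref{prop:round} gives a connected mean-convex domain $D$
with $K\prec D$ and $\partial D\subset B_{4\rho}\setminus B_{3\rho}$.
Its boundary is connected by Corollary~\ref{cor:sha}.
By \eqref{eq:dual}, $W=D\setminus\intt K$ is connected, and $\pi_1(W)$
has the same image in $\pi_1(E)$ as $\pi_1(\partial D)$.
This image is finite by Theorem~\ref{in:annuli}, because
$B_{6\rho}\setminus B_\rho\subset E$.
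The sets $W$ contain $Y$ and exhaust $E$, so both claims follow.
\end{proof}

\subsection{The boundary group and the exterior}

The spherical summands of $Y$ inject into the exterior on fundamental
groups. Lemma~\ref{lem:finite} then leaves room for at most one of
them, and Rokhlin's theorem removes it.

\begin{proposition}[Free boundary group]\label{prop:free}
The group $\pi_1(Y)$ is free.
\end{proposition}

\begin{theorem}[Exterior of a cut]\label{thm:exterior}
The exterior $E$ is simply connected.
\end{theorem}

\begin{proof}
Consider the surjection $i:\pi_1(Y)\to\pi_1(K)$. It is bijective on
$H_1$ by Lemma~\ref{lem:homology}. By Hopf's theorem,
$H_2(\pi_1(K))$ is a quotient of $H_2(K)=0$.
Theorem~\ref{in:top}(3) therefore places $\ker i$ in every term of
the lower central series of $\pi_1(Y)$. Free groups are residually
nilpotent, so $i$ is an isomorphism. Van Kampen's theorem for
$M=K\cup_YE$ now gives $\pi_1(E)\cong\pi_1(M)=1$.
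\end{proof}

\section{Cofinality and recognition}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:cofinal}]
Use Theorem~\ref{thm:cuts} to enclose the compact set in the interior
of a cut $K$. The complement $M\setminus K$ is the interior of $E$,
so it is simply connected by Theorem~\ref{thm:exterior}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cofinal}, $M$ has arbitrarily small simply
connected neighborhoods of infinity. Apply Theorem~\ref{in:top}(4).
\end{proof}

\section{Conclusion}

The construction of cuts uses the curvature and volume hypotheses and
an orientation, but not contractibility. The round barriers do three
jobs: they confine the largest domain, they are outer boundaries for
the handle decompositions, and they carry the exterior fundamental
group into an annulus. As in \cite{AY}, the conclusion is
topological. The method does not decide whether $M$ is diffeomorphic
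to the standard $\R^4$.

\section*{AI Usage}

This paper was written by Claude, an AI model made by Anthropic.

\appendix

\section{Proofs of Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:comparison}}

\begin{proof}
Let $\gamma:[0,s]\to D$ be a shortest geodesic from $\partial D$ to
$x$, and put $y=\gamma(0)$. Bend $\partial D$ outward near $y$ to
obtain a small hypersurface $\Sigma$ through $y$, disjoint from
$\intt D$, with second fundamental form $\II_{\partial D}-\eps g$ at
$y$. Take $\eps>0$ so small that $H_\Sigma(y)>h$.

There is no focal point of $\Sigma$ on $\gamma$. Indeed, on normal
fields $V$ with $V(s)=0$, the index form $I$ of $\partial D$ is
nonnegative, and that of $\Sigma$ is $I(V)+\eps|V(0)|^2$. If the
latter vanishes, then $V(0)=0$ and $V$ lies in the null space of $I$.
Thus $V$ is a Jacobi field with $V'(0)=-\II_{\partial D}V(0)=0$, so
$V=0$.

The normal exponential map of $\Sigma$ therefore defines a smooth
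signed distance function $\phi$ near $\gamma$, increasing into $D$.
A point $z\in C$ near $x$ is joined to $\Sigma$ by a geodesic of
length $\phi(z)$, and this geodesic meets $\partial D$. Hence
$\phi(z)\ge s=\phi(x)$, and $u=-\phi$ is a support of $C$ at $x$.
Along $\gamma$, the function $H=H_u=-\Delta\phi$ satisfies $H(0)>h$
and
\[
 H'=|\Hess\phi|^2+\Ric(\gamma',\gamma')\ge H^2/3.
\]
Integration gives $0<1/H(s)<1/h-s/3$.
\end{proof}

\section{Proofs of Section~\ref{sec:barriers}}

\subsection{Proof of Proposition~\ref{prop:round}}

\begin{proof}
Since $\eps$ is arbitrary, it suffices to obtain the weak inequality
for $H$. Rescale the metric so that $\rho=1$, and write $o(1)$ for
quantities that tend to zero as the original $\rho$ tends to
infinity. Then $|B_t|=vt^4+o(1)$ uniformly for $1\le t\le2$.

Put $h=3/(1+\eps)$. Choose $\tau>1$ with $\tau=1+o(1)$ and
$\Per(B_\tau)\le4v+o(1)$, and a domain $A$ with
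$B_1\subset A\subset B_\tau$. Choose a smooth $\psi\ge h$ that equals
$h$ outside $B_\tau$ and satisfies $H_{\partial A}<\psi$.
By compactness in $BV$, the functional
\[
 \mathcal F(\Omega)=\Per(\Omega)-\int_\Omega\psi,
 \qquad A\subset\Omega\subset B_{1+\eps},
\]
has a minimizer $\Omega$. We show that it touches neither obstacle.
Put $m(t)=|\Omega\setminus B_t|$ and $y=m(\tau)/v$.

The inequality $\mathcal F(\Omega)\le\mathcal F(B_\tau)$ gives
$\Per(\Omega)-h\,m(\tau)\le\Per(B_\tau)$.
Since $|\Omega|\ge v(1+y)$, Theorem~\ref{in:iso} yields
\[
 4(1+y)^{3/4}-hy\le4+o(1),\qquad 0\le y\le(1+\eps)^4-1+o(1).
\]
As a function of $y$, the left side of the first inequality equals
$4$ at $0$ and is strictly increasing on $[0,(1+\eps)^4-1]$.
Hence $y=o(1)$.

For almost every $t\in(\tau,1+\eps)$, slicing and minimality give
\[
\begin{gathered}
 \Per(\Omega\cap B_t)+\Per(\Omega\setminus B_t)
 \le\Per(\Omega)+2|m'(t)|,\\
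 \Per(\Omega)\le\Per(\Omega\cap B_t)+h\,m(t).
\end{gathered}
\]
Theorem~\ref{in:iso}, applied to $\Omega\setminus B_t$, then gives
$4v^{1/4}m^{3/4}\le2|m'|+hm$. Because $m=o(1)$, we obtain
$|m'|\ge v^{1/4}m^{3/4}$. So $m$ vanishes from
$t=\tau+4y^{1/4}=1+o(1)$ on, and $\Omega$ stays away from the outer
obstacle.

For the inner obstacle, let $A'$ be a slightly larger parallel domain
of $A$, so that $X=\nabla d(\cdot,A)$ is smooth with $\dive X<\psi$
on $A'\setminus A$. The divergence theorem on $A'\setminus\Omega$
gives
\[
 \mathcal F(\Omega\cup A')-\mathcal F(\Omega)
 \le\int_{A'\setminus\Omega}(\dive X-\psi).
\]
Thus $A'\subset\Omega$ up to a null set.

Consequently, $\Omega$ minimizes $\mathcal F$ without constraint near
each boundary point. In ambient dimension at most seven such a
minimizer is, up to a null set, a smooth domain with
$H_{\partial\Omega}=\psi\ge h$; see \cite[Part~III]{Maggi} and
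\cite[Section~5.1]{GromovLectures}. Let $D$ be its component
containing $B_1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:confine}}

\begin{proof}
Put $\eps=1/100$. Suppose that $H_{\partial L}\le k$ and that
$R=\max_Lr$ is very large. Rescale so that $R=1$, and choose
$x_0\in L$ with $r(x_0)=1$.

Let $Z\subset B_2$ be the set of midpoints of minimizing segments
from $p$ to points of $B_4$. Jacobian comparison in polar coordinates
gives $|Z|\ge|B_4|/16\ge16v$. For large $R$ it follows that
\[
 |B_2\setminus Z|<v\eps^4\le|B_\eps(x_0)|.
\]
So a minimizing segment from $p$ has its midpoint in $B_\eps(x_0)$,
and its length exceeds $2-2\eps$.

Proposition~\ref{prop:round} gives a domain $D$ with
$B_{3/2}\subset D\subset B_{3(1+\eps)/2}$ and
$H_{\partial D}>2/(1+\eps)$. The second half of the segment crosses
$\partial D$. Hence $s=d(L,\partial D)$ satisfies
\[
 \tfrac12\le s\le\eps+\tfrac32(1+\eps)-(1-\eps)<\tfrac12+4\eps.
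\]
Let $x\in L$ realize $s$. Then $r(x)\ge\frac32-s>1-4\eps$, and
Lemma~\ref{lem:comparison} gives
\[
 H_{\partial L}(x)\ge\frac{3}{\frac32(1+\eps)-s}
 \ge\frac{3}{1+2\eps}>\frac{5}{2(1-4\eps)}>\frac{5}{2r(x)}.
\]
The bound $H\le5/(2r)$ is scale invariant and holds at $x$ when $R$
is large. This is a contradiction.
\end{proof}

\section{Proofs of Section~\ref{sec:cuts}}

\subsection{Proof of Proposition~\ref{prop:largest}}

\begin{proof}
Choose $\delta>0$ with $H_{\partial A}<2/(3\delta)$. Smoothing the
distance from $A$ \cite{GW} gives a smooth $f$ with
$|f-d(\cdot,A)|\le\delta$ and $|df|\le5/4$.
Put $k=2/(f+2\delta)$. Then
\[
 k>0,\qquad H_{\partial A}<k,\qquad |dk|\le\tfrac58k^2,\qquad
 rk\to2\ \text{ as }r\to\infty.
\]
For $\eps=1/10$ and large $\rho$, the domains of
Proposition~\ref{prop:round} satisfy $H_{\partial D}>5/(2r)>k$.
This proves (1). Choose such a $D$ that contains the ball of
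Proposition~\ref{prop:confine}. Theorem~\ref{in:outermost}, with
$\psi=k$, then gives (2).

Let $\Sigma$ be a component of $\partial T$, with outward normal
$\nu$. The linearization of $H-k$ under normal variations is
\[
 J=-\Delta_\Sigma-\bigl(\Ric(\nu,\nu)+|\II|^2+\nu k\bigr).
\]
If its first eigenvalue were negative, pushing $\Sigma$ outward along
a positive eigenfunction would enlarge $T$ while keeping $H\le k$.
By (2), therefore, $J\ge0$. The Gauss equation, $\Scal_M\ge0$, and
$|\II|^2\ge k^2/3$ give
\[
\begin{aligned}
 2\bigl(\Ric(\nu,\nu)+|\II|^2+\nu k\bigr)
 &=\Scal_M-\Scal_\Sigma+|\II|^2+k^2+2\nu k\\
 &\ge-\Scal_\Sigma+\tfrac1{12}k^2.
\end{aligned}
\]
Hence $-2\Delta_\Sigma+\Scal_\Sigma$ is a positive operator, and so
is the conformal Laplacian $-8\Delta_\Sigma+\Scal_\Sigma$. If
$\zeta>0$ is a first eigenfunction of the latter, then
$\zeta^4g|_\Sigma$ has positive scalar curvature.
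\end{proof}

\subsection{Proof of Lemma~\ref{lem:alternative}}

\begin{proof}
Let $\Lambda$ be the disjoint union of $\partial W$ and the space of
pairs $(x,P)$, where $x\in W$ and $P\subset T_xM$ is a three-plane.
It is compact and projects to $W$. Define a linear map
$\mathcal L:C^\infty(M)\to C(\Lambda)$ by
\[
 \mathcal Lf(x,P)=\tr_P\Hess f(x),\qquad
 \mathcal Lf(x)=\nu f(x)\quad(x\in\partial W).
\]

\emph{Case 1: $\mathcal Lf>0$ for some $f$.}
After a small perturbation, $f$ is also Morse. Its critical points in
$W$ are interior, and they have index at most two because no
three-plane has negative trace.

Let $t\in[0,\delta]$ be the distance from $\partial\Gamma$ on a
collar in $W$ where $\partial_tf>0$. On this collar replace $f$ by
$(1-\eta)f+\eta\,(t-C)$, where $\eta(t)$ decreases from $1$ near $0$
to $0$ near $\delta$. For large $C$ the $t$-derivative stays
positive. Make the symmetric change near $\partial D$.
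The result is a Morse function $W\to[-C,C]$ with the same critical
points, which equals $-C$ exactly on $\partial\Gamma$ and $C$ exactly
on $\partial D$. Hence $\Gamma\prec D$.

\emph{Case 2: the image of $\mathcal L$ misses the open cone of
positive functions.}
By the Hahn--Banach and Riesz theorems, there is a nonzero positive
measure $\mu$ on $\Lambda$ with
\begin{equation}\label{eq:measure}
 \int_\Lambda\mathcal Lf\,d\mu=0
 \qquad\text{for all }f\in C^\infty(M).
\end{equation}
Let $S\subset W$ be the projection of $\supp\mu$, and suppose that
$u$ is a forbidden support of $S$ at $x$.

At $x$, the number $\tr_P(du\otimes du)$ is positive except for
$P=\ker du$, where $\tr_P\Hess u>0$. By compactness,
$\Hess u+\lambda\,du\otimes du$ has positive trace on every
three-plane at $x$ when $\lambda$ is large. Replace $u$ by
$e^{\lambda u}$, and then subtract a small multiple of
$d(x,\cdot)^2$. On a small closed ball $U$ about $x$ we now have
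\[
 \mathcal Lu>0\ \text{ over }U\cap W,\qquad
 u<u(x)\ \text{ on }(S\cap U)\setminus\{x\}.
\]
Choose $c<u(x)$ with $u<c$ on $S\cap\partial U$. Choose a smooth
convex function $\chi$ that vanishes on $(-\infty,c]$ and has
$\chi'>0$ on $(c,\infty)$. Multiply $\chi(u)$ by a cutoff that is
supported in $\intt U$ and equals $1$ near the compact set
$S\cap U\cap\{u\ge c\}$. The resulting function $f$ agrees with
$\chi(u)$ near $S\cap U$ and vanishes near the rest of $S$.

By convexity, $\mathcal L(\chi(u))\ge\chi'(u)\,\mathcal Lu$. Thus
$\mathcal Lf\ge0$ on $\supp\mu$, with strict inequality over $x$.
This contradicts \eqref{eq:measure}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cuts}}

\begin{proof}
Let $A$ be a connected domain containing the given compact set, and
take $k$ and $T$ from Proposition~\ref{prop:largest}. For small
$a>0$, the set
\[
 \Gamma=\{x\in T:d(x,\partial T)\ge a\}
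\]
is a mean-convex domain with $A\subset\intt\Gamma$ and
$\partial\Gamma\cong\partial T$. Let $D\supset T$ be any mean-convex
domain. We claim that $\Gamma\prec D$.

Otherwise, let $S\subset D\setminus\intt\Gamma$ be the set given by
Lemma~\ref{lem:alternative}. We first observe that
\begin{equation}\label{eq:gap}
 d(S,\partial L)\ge a
 \quad\text{for every mean-convex domain }L\supset S\cup T.
\end{equation}
To see this, let $x$ be a point of $S$ closest to $\partial L$.
Lemma~\ref{lem:comparison} gives a support of $S$ at $x$ with
positive mean curvature. It is not forbidden, so $x$ lies on
$\partial\Gamma$ or $\partial D$. By \eqref{eq:miss},
$x\in\partial\Gamma$, and therefore
$d(x,\partial L)\ge d(x,\partial T)=a$.

Put $U=\{d(\cdot,S)<a\}$. Choose a domain $N\subset U\setminus A$
containing $S$. Choose a smooth $\psi\ge k$ that equals $k$ outside
$U$ and satisfies $H_{\partial N}\le\psi$.
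By Proposition~\ref{prop:largest}(1), there is a domain $D'$ with
$T\cup\overline U\subset\intt D'$ and $H_{\partial D'}>k=\psi$.
Apply Theorem~\ref{in:outermost} to $A$, $D'$, and $\psi$, and call
the largest domain $L$. Both $T$ and the disjoint union $A\cup N$
satisfy $H\le\psi$, so $L\supset S\cup T$.

Since $H_{\partial L}=\psi>0$, \eqref{eq:gap} shows that $\partial L$
misses $U$. Hence $H_{\partial L}=k$, and
Proposition~\ref{prop:largest}(2) forces $L=T$. Now $S\subset T$, and
\eqref{eq:gap} gives $S\subset\Gamma$, that is,
$S\subset\partial\Gamma$. The signed distance to $\partial\Gamma$,
negative in $\Gamma$, is then a forbidden support of $S$.
This contradiction proves the claim.

Let $K$ be the component of $\Gamma$ containing $A$. It is mean
convex, and its boundary admits PSC. By Corollary~\ref{cor:sha}, the
other components of $\Gamma$ are built from handles of index at most
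two. Hence $K\prec D$ for every mean-convex $D\supset T$, and $K$ is
a cut.
\end{proof}

\section{Proofs of Section~\ref{sec:topology}}

\subsection{Proof of Proposition~\ref{prop:free}}

\begin{proof}
By Theorem~\ref{in:top}(1), $Y$ is the connected sum of a manifold
$\Sigma$ and $\ell\ge0$ copies of $S^1\times S^2$, where $\Sigma$ is
a connected sum of spherical space forms. Put $G=\pi_1(\Sigma)$, so
that $\pi_1(Y)=G*F_\ell$ with $F_\ell$ free of rank $\ell$.
The finite group $H_1(\Sigma)$ is a summand of $H_1(Y)$, so it
vanishes by Lemma~\ref{lem:homology}. We must show that $G=1$.

\emph{Step 1: $G$ injects into $\pi_1(E)$.}
By Theorem~\ref{thm:cuts}, $E$ is exhausted by the cobordisms
$W=K'\setminus\intt K$, where $K'$ is a cut with $K\prec K'$.
It suffices to show that $G$ injects into each $\pi_1(W)$.

By Corollary~\ref{cor:sha} and \eqref{eq:dual}, $W$ is connected.
After cancelling its 0-handles, $W$ is homotopy equivalent, relative
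to $Y$, to a space obtained by attaching $m$ two-cells to a wedge
$Y_1$ of $Y$ and $n$ circles. Thus
\[
 \pi_1(W)=(G*F_{\ell+n})/\langle\!\langle w_1,\dots,w_m\rangle\!\rangle.
\]
Lemma~\ref{lem:homology} gives $H_2(K')=0$. By the Mayer--Vietoris
sequence of $K'=K\cup_YW$, the map $H_2(Y)\to H_2(W)$ is onto.
The exact sequence of $(W,Y_1)$ then shows that
\[
 \Z^m=H_2(W,Y_1)\longrightarrow H_1(Y_1)=\Z^{\ell+n}
\]
is injective. Its matrix consists of the exponent sums of the free
generators in $w_1,\dots,w_m$.

Choose $m$ free generators that give a nonzero $m\times m$ minor, and
send the others to the identity. Theorem~\ref{in:GR} shows that every
homomorphism $G\to U(d)$ extends to $\pi_1(W)$. The group $G$ is a
free product of finitely many finite groups, so it is residually
finite. Its finite-dimensional unitary representations therefore
separate its elements, and $G\to\pi_1(W)$ is injective.

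\emph{Step 2: $G$ is trivial.}
By Step~1 and Lemma~\ref{lem:finite}, $G$ is finite. A free product
of two nontrivial groups is infinite, so $\Sigma$ is a single
spherical space form. As $H_1(\Sigma)=0$, it is either $S^3$ or the
Poincar\'e homology sphere.

In the second case, let $X$ be the boundary connected sum of the
$E_8$ plumbing and $\ell$ copies of $S^1\times D^3$, oriented so that
$\partial X=-Y$. The manifold $X$ is spin and has signature $\pm8$.
Restriction $H^1(X;\Z/2)\to H^1(Y;\Z/2)$ is bijective, so every spin
structure on $Y$ extends over $X$. The domain $K$ is spin because $M$
is contractible, and it has signature zero because $H_2(K)=0$.
By additivity of the signature, $K\cup_YX$ is a closed smooth spin
4-manifold of signature $\pm8$. This contradicts
Theorem~\ref{in:top}(2). Hence $\Sigma=S^3$ and $G=1$.
\end{proof}

\end{document}
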